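\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathsf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\newcommand{\sd}{\mathsf d}
\newcommand{\bv}{\mathbf v}
\newcommand{\Mb}{\overline M}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\lann}{\langle\!\langle}
\newcommand{\rann}{\rangle\!\rangle}
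\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}

\title[The formal quintic with arbitrary weights]
{Holomorphic anomaly equations for the formal quintic with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lho and Pandharipande proved finite generation and the holomorphic anomaly equations for the formal quintic when the torus weights $\lambda_i$ are the fifth roots of unity. We treat all weights. The two results hold together in their original form if and only if $\sum_i 1/\lambda_i=0$. For the other weights, we find the exact equations and a canonical correction of the potentials which restores the original ones. The corrected potentials satisfy orbifold regularity and the conifold gap in every genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Formal quintic invariants}
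Let $(\CC^*)^5$ act on $\PP^4$ with weights $\lambda_0,\ldots,\lambda_4$ on the sections of $\cO(1)$. Write $s_1,\ldots,s_5$ for the elementary symmetric functions of the weights, and let
$$p(x)=\prod_{i=0}^4(x-\lambda_i),\qquad
\Lambda=\CC[s_1,s_2,s_3,s_4,s_5^{\pm1}],\qquad V=\Lambda[H]/(p(H)).$$
The hyperplane class $H$ is invertible in $V$. The invariants of the \emph{formal quintic} are
$$\lan\alpha_1,\ldots,\alpha_n\ran_g=\sum_{d\ge0}Q^d
\int_{[\Mb_{g,n}(\PP^4,d)]^{vir}}e\big(R\pi_*f^*\cO(5)\big)\prod_{l=1}^n\mathrm{ev}_l^*(\alpha_l),$$
where $\alpha_l\in V$, the maps $\pi$ and $f$ are the universal ones, and the Euler class is taken after localization. The coefficients lie in $\Lambda$ by Lemma \ref{poles}. Hence the weights may be any nonzero complex numbers, distinct or not.

Lho and Pandharipande \cite{LP} studied the point $\lambda_i=\zeta^i$, with $\zeta$ a primitive fifth root of unity. They proved that the potentials there obey the holomorphic anomaly equations of the true quintic \cite{ASYZ,BCOV,YY}, and they expected different statements at other weights. Lho \cite[Conjectures 9 and 10]{Lho} later conjectured finite generation and anomaly equations for all weights, with four further generators and with coefficients algebraic in $q$. These generators and equations were left unspecified.

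We determine the theory's anomaly equations for all weights. The answer is governed by a single invariant,
$$\kappa=\lan1\ran_1=\frac{s_4}{120s_5}=\frac1{120}\sum_{i=0}^4\frac1{\lambda_i}\,.$$

\subsection{Generators}
Let $\DD=q\frac d{dq}$, and let
$$Z=L^5=(1-5^5q)^{-1},\qquad \nu=Z-1.$$
The \emph{periods} are the solutions of
\begin{equation}\label{PF4}
\Big(\DD^4-5^5q\prod_{k=1}^4\big(\DD+\tfrac k5\big)\Big)y=0.
\end{equation}
Let $I_0=1+120q+\ldots$ and $I_1=I_0\log q+770q+\ldots$ be the first two periods. We always substitute the mirror map $Q=e^T$, where $T=I_1/I_0$. Let $C_0=I_0$ and $C_1=\DD T$, and define
\begin{equation}\label{abcd}
\begin{gathered}
\sa=-\frac{\DD C_0}{C_0},\qquad \sbb=2\sa-\frac{\DD C_1}{C_1},\qquad
\scc=\sa\sbb-\frac{\DD^2C_0}{C_0},\\
\sd=-\frac{\ell C_0}{C_0},\qquad\text{where }\ \ell=\DD^3-\nu\DD^2-\tfrac25\nu\DD.
\end{gathered}
\end{equation}
The generators $K_2,A_2,A_4,A_6$ of \cite{LP} are related to these series by
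\begin{equation}\label{dict}
\begin{gathered}
\sa=ZK_2,\qquad \sbb=\tfrac35+5ZA_2,\qquad \scc=\tfrac2{25}-25Z^2A_4,\\
\sd=\sa\scc+\tfrac4{125}-\tfrac Z{25}-250Z^3A_6.
\end{gathered}
\end{equation}
The ring $\CC[Z^{\pm1}][K_2,A_2,A_4,A_6]$ is closed under $\DD$ by \cite{YY}. Let
$$\cD=\frac\partial{\partial A_2}-\frac{K_2}5\frac\partial{\partial A_4}+\frac{K_2^2}{50}\frac\partial{\partial A_6}\,.$$

Two more series will be needed. Let $E_1$ and $E_2$ be the power series in $q$ without constant term which satisfy
\begin{equation}\label{Eode}
\DD E_1=\sbb E_1+\frac{s_1}{10}\scc,\qquad
\DD E_2=2\sa E_2+5Z\Big(E_1+\frac{s_1}{10}\sa\Big)^2-\frac{s_2}5\sa^2.
\end{equation}
The equivariant mirror map also has a component along the unit,
$$T_0=\frac{s_1}{I_0}\sum_{d\ge1}q^d\frac{(5d)!}{(d!)^5}\sum_{r=1}^d\frac1r\,.$$
Using the small quantum product $*$ of the formal quintic, let
$$\sH=C_1H+\DD T_0,\qquad \sH_2=\sH*\sH-\tfrac12s_1Z\,\sH.$$

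For $g\ge2$, let $\cF_g=\lan\ \ran_g$. This is the series $\widetilde\cF_g^{\mathsf B}$ of \cite{LP}. In genus 1, only derivatives occur, and we set
$$\frac{\partial\cF_1}{\partial T}=\frac{\lan\sH\ran_1}{C_1}=\lan H\ran_1+\kappa\frac{\partial T_0}{\partial T}\,.$$
Theorems 1 and 2 of \cite{LP} are the following statements for $\lambda_i=\zeta^i$.
\begin{enumerate}
\item[(FG)] The series $\cF_g$ for $g\ge2$ and $\partial^k\cF_g/\partial T^k$ for $g,k\ge1$ lie in
$$\CC[L^{\pm1}][A_2,A_4,A_6,C_0^{\pm1},C_1^{-1},K_2],$$
and the $k$-th derivative is homogeneous of degree $k$ in $C_1^{-1}$.
\item[(HA)] For $g\ge2$,
$$\frac{\cD\cF_g}{C_0^2C_1^2}=\frac12\sum_{i=1}^{g-1}\frac{\partial\cF_{g-i}}{\partial T}\frac{\partial\cF_i}{\partial T}+\frac12\frac{\partial^2\cF_{g-1}}{\partial T^2},\qquad
\frac{\partial\cF_g}{\partial K_2}=0.$$
\end{enumerate}
The generators in (FG) are algebraically independent, see Lemma \ref{periods}. So the derivatives in (HA) are unambiguous.

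\subsection{Holomorphic anomaly for arbitrary weights}
Let
$$\mathsf A=\Lambda[Z^{\pm1}][K_2,A_2,A_4,A_6,E_1,E_2]$$
be the free polynomial ring. As in \cite{LP}, a series is said to lie in $\mathsf A$ if it has a canonical lift to $\mathsf A$. The lifts are defined by graph sums in Section \ref{hgs}.

\begin{Thm}\label{T1}
For arbitrary weights,
\begin{enumerate}
\item[(i)] $C_0^{2-2g}\cF_g\in\mathsf A$ for $g\ge2$,
\item[(ii)] $C_0^{2-2g}C_1^k\,\partial^k\cF_g/\partial T^k\in\mathsf A$ for $g,k\ge1$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{T2}
For arbitrary weights and $g\ge2$,
\begin{gather*}
\frac{\cD\cF_g}{C_0^2}=\frac12\sum_{i=1}^{g-1}\lan\sH\ran_{g-i}\lan\sH\ran_i+\frac12\lan\sH,\sH\ran_{g-1},\qquad
\frac1{C_0^2}\frac{\partial\cF_g}{\partial K_2}=\frac\kappa5\lan\sH_2\ran_{g-1},\\
\frac1{C_0^2}\frac{\partial\cF_g}{\partial E_1}=\kappa\lan\sH\ran_{g-1},\qquad
\frac1{C_0^2}\frac{\partial\cF_g}{\partial E_2}=\frac{\kappa^2}2\,\delta_{g,2}.
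\end{gather*}
\end{Thm}

Theorems \ref{T1} and \ref{T2} give the finite generation and the equations sought in \cite{Lho}, with two extra generators and with coefficients rational in $q$. They lead to the exact range of validity of the theorems of \cite{LP}.

\begin{Thm}\label{T3}
Fix nonzero complex weights $\lambda_0,\ldots,\lambda_4$.
\begin{enumerate}
\item[(i)] Statement {\rm(FG)} holds if and only if $s_4=0$ or $s_1=s_2=0$. In every other case, $\cF_2$ is transcendental over the field generated by $q$, the periods, and their derivatives.
\item[(ii)] Statements {\rm(FG)} and {\rm(HA)} both hold if and only if $\sum_i1/\lambda_i=0$.
\end{enumerate}
\end{Thm}

When $\kappa\ne0$, the failure can be repaired by inserting the class $H^{-1}$. Let
$$\cG(\hbar,x)=\sum_{2h-2+m>0}\hbar^{2h-2+m}\frac{x^m}{m!}
\lan\underbrace{H^{-1},\ldots,H^{-1}}_m\ran_h.$$
Define the \emph{corrected series} by $\widehat\cF_1=\cF_1$ and
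$$\sum_{g\ge2}\hbar^{2g-2}\widehat\cF_g=
\log\frac{e^{\cG(\hbar,x)}+e^{\cG(\hbar,-x)}}2\ \bigg|_{x^2=-s_4/300}.$$
If $s_4=0$, then $\widehat\cF_g=\cF_g$.

\begin{Thm}\label{T4}
For arbitrary weights, the series $\widehat\cF_g$ satisfy {\rm(FG)} and {\rm(HA)}. More precisely, $C_0^{2-2g}\widehat\cF_g\in\Lambda[Z^{\pm1}][A_2,A_4,A_6]$ for $g\ge2$.
\end{Thm}

\subsection{Constants}
The equations (HA) determine $C_0^{2-2g}\widehat\cF_g$ from lower genus up to its constant term in $\Lambda[Z^{\pm1}]$. The constant term obeys the same boundary conditions as for the true quintic \cite{HKQ}. Let $u=1-5^5q$. Equation \eqref{PF4} has three independent solutions in $\CC[[u]]$, determined by their first three coefficients. Let
$$\varpi=u+\tfrac7{10}u^2+\ldots$$
be the vanishing period, and let $\varpi_0\in\CC[[u]]$ be any solution with $\varpi_0(0)\neq0$.

\begin{Thm}\label{T5}
For arbitrary weights and $g\ge2$, the following hold.
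\begin{enumerate}
\item[(i)] The constant term $C_0^{2-2g}\widehat\cF_g|_{A_2=A_4=A_6=0}$ involves only powers $Z^k$ with
$$-\tfrac{2g-2}5\le k\le2g-2.$$
\item[(ii)] After $(I_0,I_1)$ is replaced by $(\varpi_0,\varpi)$ in all the generators,
$$\widehat\cF_g=\frac{(-1)^{g-1}B_{2g}}{2g(2g-2)}\Big(\frac{\sqrt5\,\varpi}{\varpi_0}\Big)^{2-2g}+O(1)\qquad\text{as }u\to0,$$
where $B_{2g}$ is the Bernoulli number.
\end{enumerate}
\end{Thm}

Two solutions of (HA) in genus $g$ which satisfy (i) and (ii) differ by $C_0^{2g-2}$ times a polynomial in $q$ of degree at most $\frac{2g-2}5$. We therefore obtain the following result.

\begin{Cor}
The series $\widehat\cF_g$ is determined by the series $\widehat\cF_h$ for $h<g$ and by its own coefficients of $Q^d$ for $d\le\frac{2g-2}5$.
\end{Cor}

The recursion starts from $\partial\cF_1/\partial T$, which is independent of the weights (Proposition \ref{genus1}). We do not obtain a closed formula for the remaining $\lfloor\frac{2g-2}5\rfloor+1$ constants. To that extent, the question raised in \cite[Section 0.4]{LP} remains open.

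\subsection{Related work}
Our anomaly equations come from differentiating the edge terms of Givental's graph sum, as in \cite{LP}. The use of the string equation for the second equation of (HA) is due to S.~Guo, see \cite{LP}. Lho \cite[Theorem 12]{Lho} announced finite generation for weights satisfying three polynomial equations. Extra generators first appeared in the genus 2 work of Guo, Janda, and Ruan \cite{GJR2}, whose twisted theory is the case of equal weights. For the true quintic, the independence of those generators is deduced from anomaly equations in \cite[Section 6]{LGCY}.

For the true quintic, the anomaly equations are proven in \cite{CGL,GJR}, orbifold regularity in \cite{GJR}, and the conifold gap by Chang, Guo, You, and Zhang \cite{CGYZ}. Chen, Chen, Fang, and Zong \cite{CCFZ} proved the gap for the formal quintic at $\lambda_i=\zeta^i$ by topological recursion. Both proofs of the gap isolate a singular block of the theory, and so does ours. We then remove the subleading poles by a different argument: their coefficients are polynomials in the weights of negative degree.

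\section{Localization}

\subsection{Poles in the weights}
We write $\bar\psi_l$ for the cotangent classes pulled back from $\Mb_{g,n}$.

\begin{Lemma}\label{poles}
Every invariant of the formal quintic with insertions $\alpha_l\bar\psi_l^{k_l}$, where $\alpha_l\in V$, lies in $\Lambda$.
\end{Lemma}

\begin{proof}
We may assume that the $\alpha_l$ are powers of $H$. Give $\cO(5)$ an additional weight $t$. Expanded in $1/t$, the Euler class is a series of equivariant Chern classes. The invariant is then a Laurent series in $1/t$ whose coefficients are symmetric polynomials in the weights.

On each torus fixed locus \cite{GP}, the normalization sequence shows that the Euler class has denominators only from nodes and from Hodge bundles at vertices. These are powers of $5\lambda_i+t$. So the invariant, multiplied by a power of $\prod_i(5\lambda_i+t)$, is polynomial in $t$. By the first paragraph, the product lies in $\CC[s_1,\ldots,s_5,t]$. Now set $t=0$.
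\end{proof}

\subsection{Degree 0}
The vertex class at the $i$-th fixed point is
\begin{equation}\label{hodge}
\frac{5\lambda_i}{e(\EE^\vee\otimes5\lambda_i)}\prod_{j\ne i}\frac{e(\EE^\vee\otimes(\lambda_i-\lambda_j))}{\lambda_i-\lambda_j}\,,
\end{equation}
where $\EE$ is the Hodge bundle. Its integral over $\Mb_{1,1}$ is $\frac1{24}\big(\frac1{5\lambda_i}-\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}\big)$. The string equation removes the terms of positive degree from $\lan1\ran_1$. Hence
\begin{equation}\label{deg0}
\lan1\ran_1=\kappa,\qquad\lan H\ran_1=-\tfrac38+O(Q).
\end{equation}

\section{Basic correlators}

\subsection{Overview}
We construct a family of bases for the module generated by the $I$-function. The six generators of $\mathsf A$ are coordinates on the family. The weights are treated as indeterminates unless stated otherwise. We use the grading $\deg s_k=\deg E_k=k$ and $\deg H=\deg z=1$.

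\subsection{The $I$-function}
The pairing on $V$ is $\eta(\alpha,\alpha')=\int_{\PP^4}5H\alpha\alpha'$. Let $\theta=z\DD$, and let
$$I=q^{H/z}\sum_{d\ge0}q^d\,\frac{\prod_{k=1}^{5d}(5H+kz)}{\prod_{k=1}^dp(H+kz)}\,.$$
Let $\sS$ be the fundamental solution of the twisted quantum connection at the point $TH+T_0$. We use its standard properties and the mirror theorem \cite{CG,Giv96}: for constant classes $\alpha,\alpha'\in V$,
\begin{equation}\label{Sop}
\begin{gathered}
\sS(\alpha)=\alpha+O(1/z),\qquad\theta\,\sS(\alpha)=\sS(\sH*\alpha),\\
\eta\big(\sS(\alpha)|_{-z},\sS(\alpha')\big)=\eta(\alpha,\alpha'),\qquad I=C_0\,\sS(1).
\end{gathered}
\end{equation}
The function $I$ satisfies
\begin{equation}\label{PF}
p(\theta)I=5^5q\prod_{k=1}^5\big(\theta+\tfrac{kz}5\big)I.
\end{equation}
Let $\mathsf B=\Lambda[Z^{\pm1}]$, and let $M$ be the $\mathsf B[z]$-module spanned by the $\theta^kI$. A basis of $M$ is given by
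\begin{align*}
\epsilon&=\frac1{s_5}\Big(\theta^4-s_1\theta^3+s_2\theta^2-s_3\theta+s_4-5^5q\prod_{k=1}^4\big(\theta+\tfrac{kz}5\big)\Big)I,\\
\phi_0&=I,\qquad\phi_1=\theta I,\qquad\phi_2=\big(\theta^2-\tfrac12s_1Z\theta\big)I,\\
\phi_3&=\big(\theta^3-(s_1Z+\nu z)\theta^2+(s_2Z-\tfrac25\nu z^2)\theta-\tfrac12s_3Z\big)I.
\end{align*}
From \eqref{PF} and $\DD Z=\DD\nu=Z\nu$, we find
\begin{equation}\label{theta}
\begin{aligned}
\theta\epsilon&=\phi_0,\qquad\theta\phi_0=\phi_1,\qquad\theta\phi_1=\phi_2+\tfrac12s_1Z\phi_1,\\
\theta\phi_2&=\phi_3+(\tfrac12s_1Z+\nu z)\phi_2+(\tfrac14s_1^2Z^2-s_2Z+\tfrac25\nu z^2)\phi_1+\tfrac12s_3Z\phi_0,\\
\theta\phi_3&=s_5Z\epsilon+\nu z\phi_3+\tfrac12s_3Z\phi_1+(\tfrac{24}{625}\nu z^4-s_4Z)\phi_0.
\end{aligned}
\end{equation}
For $\bv,\bv'\in M$, let $P(\bv,\bv')=\eta(\bv|_{-z},\bv')$.

\begin{Lemma}\label{gram}
We have $P(\phi_k,\phi_l)=5Z\delta_{k+l,3}$, $\ P(\epsilon,\phi_k)=0$, and $P(\epsilon,\epsilon)=5/s_5$.
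\end{Lemma}

\begin{proof}
The pairing satisfies $z\DD P(\bv,\bv')=P(\bv,\theta\bv')-P(\theta\bv,\bv')$. By \eqref{theta}, so does the asserted pairing. The two agree at $q=0$, where $\epsilon=H^{-1}$ and $\theta$ acts as $H$. A power series solution is determined by its value at $q=0$, since the recursion for the coefficient of $q^d$ has the invertible eigenvalues $dz+\lambda_i-\lambda_j$.
\end{proof}

\subsection{Frames}
Regard the six generators of $\mathsf A$ as free parameters, with $\sa,\sbb,\scc,\sd$ given by \eqref{dict}. The associated \emph{frame} consists of $\epsilon$ and
\begin{equation}\label{frame}
\begin{aligned}
f_0&=\phi_0,\qquad f_1=\phi_1+\sa z\phi_0,\\
f_2&=\phi_2+\sbb z\phi_1+(\scc z^2+5ZE_1z)\phi_0,\\
f_3&=\phi_3+\sa z\phi_2+\big((\sa\sbb-\scc)z^2+5ZE_1z\big)\phi_1\\
&\qquad+(\sd z^3+5Z\sa E_1z^2+5ZE_2z)\phi_0.
\end{aligned}
\end{equation}
Every frame has the Gram matrix of Lemma \ref{gram}. Conversely, suppose that $f_k\in\phi_k+z\sum_{j<k}\CC[s,z][[q]]\,\phi_j$ is homogeneous of degree $k$ and that the Gram matrix is unchanged. Then the $f_k$ have the form \eqref{frame}: the shapes of $f_1$ and $f_2$ are forced by degree, and the equations $P(f_k,f_3)=0$ for $k=1,2,3$ give the coefficients of $f_3$ in turn.

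When the weights vanish, $f_k=z^k\ell_kI$ for the operators
$$\ell_1=\DD+\sa,\qquad\ell_2=\DD^2+\sbb\DD+\scc,\qquad\ell_3=\ell+\sa\DD^2+(\sa\sbb-\scc)\DD+\sd.$$
The formulas \eqref{abcd} are equivalent to
\begin{equation}\label{kill}
\ell_1I_0=\ell_2I_0=\ell_2I_1=\ell_3I_0=0.
\end{equation}
The \emph{geometric frame} is obtained by substituting the series \eqref{abcd} and \eqref{Eode} for the parameters.

\begin{Prop}\label{geom}
The geometric frame is a basis of $\sS(V[[q]])$ over $\Lambda[[q]]$, and
$$\epsilon=\sS(H^{-1}),\qquad f_0=C_0\sS(1),\qquad f_1=C_0\sS(\sH),\qquad f_2=C_0\sS(\sH_2).$$
\end{Prop}

\begin{proof}
Let $W=\sS(V[[q]])$. By \eqref{Sop}, we have $M\subset W[z]$ and $\theta W\subset W+zW$. The series $\epsilon=\theta^{-1}I$ is obtained by dividing the $d$-th term of $I$ by $H+dz$. So $\epsilon=H^{-1}+O(1/z)$, and hence $\epsilon=\sS(H^{-1})$.

For $k\le3$, we claim that $\sS(H^k)$ is a homogeneous combination of $I,\ldots,\theta^kI$ over $\CC[s,z][[q]]$, with a unit as the coefficient of $\theta^kI$. The expansion of $I$ in $1/z$ is homogeneous and polynomial in $H$ and $s$. If the claim holds below $k$, then the $z^0$ coefficient $\sH*H^{k-1}$ of $\theta\sS(H^{k-1})$ is a homogeneous polynomial of degree $k$ in $H$ and $s$, equal to $H^k$ at $q=0$. We can therefore solve for $\sS(H^k)$.

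A triangular change of basis now gives $f_k\in W$ with $f_k\equiv\phi_k$ modulo $z$. The pairing on $W$ is independent of $z$, so the $f_k$ form a frame. The formulas for $f_1$ and $f_2$ follow from $\theta^kI\equiv C_0\sS(\sH^{*k})$ modulo $z$.

The parameters $\sa,\sbb,\scc,\sd$ have degree 0, so they can be computed with vanishing weights. Then $I=I_0+I_1H/z+\ldots$, and the absence of positive powers of $z$ in $f_k$ gives \eqref{kill}. Finally, expand $\theta f_2$ and $\theta f_3$ in the frame using \eqref{theta}. The coefficients of $z^2f_0$ are
$$5Z\Big(\DD E_1-\sbb E_1-\frac{s_1}{10}\scc\Big),\qquad
5Z\Big(\DD E_2-2\sa E_2-5Z\big(E_1+\tfrac{s_1}{10}\sa\big)^2+\frac{s_2}5\sa^2\Big).$$
Both vanish, since $\theta W\subset W+zW$. At $q=0$ we have $f_k=\phi_k$, so $E_1$ and $E_2$ have no constant term.
\end{proof}

\section{Higher genus series}\label{hgs}

\subsection{Overview}
We attach a cohomological field theory to every frame. Following Givental \cite{Giv01}, its $R$-matrix is obtained from oscillating integrals. The geometric frame gives the formal quintic.

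\subsection{Oscillating integrals}
Let $\sigma_i=\lambda_i+O(q)$ be the roots of
$$\cP(x)=p(x)-5^5qx^5=Z^{-1}x^5-s_1x^4+s_2x^3-s_3x^2+s_4x-s_5.$$
Let $\cN(x)=xp'(x)-5p(x)=s_1x^4-\ldots+5s_5$, and let
$$\Delta_i=\frac{\cP'(\sigma_i)}{5\sigma_i}=\frac{\cN(\sigma_i)}{5\sigma_i^2}\,.$$
Consider the phase function
$$\mathcal W=\sum_{j=0}^4(x_j+\lambda_j\log x_j)-5y\qquad\text{on}\qquad x_0\cdots x_4=5^5qy^5.$$
Each root $\sigma$ gives a critical point $x_j=\sigma-\lambda_j$, $y=\sigma$. The critical value $U$ satisfies $\DD U=\sigma$. In logarithmic coordinates $t_j$ centered at the critical point, with $r=\frac15\sum_jt_j$,
\begin{equation}\label{phase}
\mathcal W-U=\sum_j(\sigma-\lambda_j)(e^{t_j}-1-t_j)-5\sigma(e^r-1-r).
\end{equation}
The Hessian determinant is $-\cN(\sigma)/5$. Hence, up to a factor independent of $q$ and $m$, the formal stationary phase expansion of $\int e^{\mathcal W/z}y^m\prod_jdx_j/x_j$ is $e^{U/z}\sJ_m(\sigma)$, where
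\begin{equation}\label{Jm}
\sJ_m=\sqrt{\frac5{\cN(\sigma)}}\ \sigma^m\,\mathsf R_m,\qquad
\mathsf R_m\in1+z\,\CC\big[s,\sigma,\cN(\sigma)^{-1}\big][[z]].
\end{equation}
We let $\theta$ act on these series as $\sigma+z\DD$. Differentiation under the integral sign gives
\begin{equation}\label{Jrel}
\big(\theta+\tfrac{mz}5\big)\sJ_m=\sJ_{m+1},\qquad p(\theta)\sJ_m=5^5q\,\sJ_{m+5}.
\end{equation}
For the first relation, hold all the $x_j$ fixed. For the second, hold $y$ and all $x_k$ with $k\ne j$ fixed, so that $\theta-\lambda_j$ inserts $x_j$.

By \eqref{Jrel}, $\sJ_1$ satisfies \eqref{PF}. So there are $\mathsf B[z]$-linear maps $\Phi_i$ on $M$, commuting with $\theta$, for which
$$\Phi_i(I)=\sJ_1(\sigma_i),\qquad\Phi_i(\epsilon)=\sJ_0(\sigma_i),\qquad
\Phi_i(\theta^kI)=\Delta_i^{-1/2}\sigma_i^k+O(z).$$

Let $\gamma(x)=\exp\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)}x^{2k-1}$. By Stirling's formula, the normalized expansion of a single Gamma integral is
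\begin{equation}\label{stirling}
\int e^{-w(e^r-1-r)/z}e^{-lr}dr\ \sim\ \gamma(z/w)\prod_{j=1}^l\frac1{1-jz/w}\qquad(l\ge0).
\end{equation}
For $l=-1$, the expansion is $\gamma(z/w)$. At $q=0$ and $\sigma=\lambda_i$, the phase \eqref{phase} splits into five phases of this type. So $\mathsf R_1$ specializes to
$$\gamma_i(z)=\gamma\Big(\frac z{5\lambda_i}\Big)\prod_{j\ne i}\gamma\Big(\frac{-z}{\lambda_i-\lambda_j}\Big).$$
A solution of \eqref{PF} of the form $q^{\lambda_i/z}(\text{power series in }q)$ is determined by its first term. With the normalization $U_i=\lambda_i\log q+O(q)$, we obtain
\begin{equation}\label{compare}
\Phi_i(\bv)=e^{-U_i/z}\sqrt{\frac{5\lambda_i}{p'(\lambda_i)}}\ \gamma_i(z)\ \bv|_{H=\lambda_i}.
\end{equation}
In particular, $\sum_i\Phi_i(\bv)|_{-z}\,\Phi_i(\bv')=P(\bv,\bv')$.

\subsection{Vertices, edges, and legs}
For a frame, let
$$\mathsf C=\frac1{5Z}\sum_{k=0}^3f_k\otimes f_{3-k}+\frac{s_5}5\,\epsilon\otimes\epsilon,$$
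with the variable $z$ in the first factor and $z'$ in the second. For $2g-2+n>0$ and $\bv_l\in M[[z]]$, we define $\lb\bv_1,\ldots,\bv_n\rb_g$ as a sum over stable graphs of type $(g,n)$ with vertices labelled by the roots $\sigma_i$. Each graph is weighted by the inverse of the order of its automorphism group. The contributions are as follows.
\begin{enumerate}
\item[$\bullet$] The $l$-th leg, at a vertex with label $i$, carries $\Phi_i(\bv_l)$.
\item[$\bullet$] An edge with labels $i,j$ carries the power series
$$\mathsf V_{ij}(z,z')=\frac{(\Phi_i\otimes\Phi_j)(\mathsf C)-\delta_{ij}}{z+z'}\,.$$
\item[$\bullet$] A vertex of genus $h$ and label $i$, whose flags carry $\alpha_1(z),\ldots,\alpha_m(z)$, contributes
$$\sum_{k\ge0}\frac{\Delta_i^{(2h-2+m+k)/2}}{k!}\int_{\Mb_{h,m+k}}\prod_{l=1}^m\alpha_l(-\psi_l)\prod_{l=m+1}^{m+k}\mathsf T_i(-\psi_l),$$
where $\mathsf T_i=z\big(\Phi_i(I)-\Delta_i^{-1/2}\big)$.
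\end{enumerate}
This is the action of an $R$-matrix on a semisimple topological field theory. By \cite[Proposition 2.12]{PPZ}, the sums are the correlators of a cohomological field theory on the span of the frame, with pairing $P$ and unit $f_0$. Multiplication of an insertion by $z$ inserts $-\psi$.

The theorem of Givental and Teleman \cite{Giv01,Tel} expresses the formal quintic in the same way. Its $R$-matrix is the solution of the quantum differential equation whose value at $Q=0$ is obtained from \eqref{hodge} by Mumford's formula \cite{Mum}. That value is given by the series $\gamma_i$. So by \eqref{compare}, the legs of the formal quintic are $\Phi_i(\sS(\alpha))$. Its unit is $\sS(1)=f_0/C_0$. Hence, in the geometric frame,
\begin{equation}\label{GT}
\big\lan\alpha_1(-\bar\psi)^{k_1},\ldots,\alpha_n(-\bar\psi)^{k_n}\big\ran_g
=C_0^{2g-2+n}\,\lb z^{k_1}\sS(\alpha_1),\ldots,z^{k_n}\sS(\alpha_n)\rb_g.
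\end{equation}

\begin{Prop}\label{poly}
We have $\lb\bv_1,\ldots,\bv_n\rb_g\in\mathsf A$. For homogeneous insertions, it is homogeneous of degree $\sum_l(\deg\bv_l-1)$.
\end{Prop}

\begin{proof}
The degree is read from the graph sum. The tensors $\mathsf C$ of two frames agree at $z'=-z$, since the Gram matrices agree. So their difference is $(z+z')\Pi$, where $\Pi$ is a tensor polynomial in the parameters. The graph sums of one frame are therefore sums over stable graphs, with the correlators of the other frame at the vertices and $\Pi$ on the edges. It suffices to prove that $X=\lb\bv_1,\ldots,\bv_n\rb_g$ lies in $\mathsf B$ for the frame $f_k=\phi_k$.

The square roots cancel at each vertex, and $X$ is symmetric in the roots. By \eqref{Jm} and $\prod_i\sigma_i=s_5Z$, we have $X\in\mathsf B[\mathrm{Disc}^{-1}]$, where $\mathrm{Disc}$ is the discriminant of $\cP$. On the other hand, the correlators of the geometric frame lie in $\Lambda[[q]]$ by \eqref{GT} and Lemma \ref{poles}. After a change of frame, $X\in\Lambda[[q]]$.

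The coefficients of $\cP$ are independent variables, so $\mathrm{Disc}$ is irreducible. It vanishes at a point with $q=0$, $\lambda_0=\lambda_1$, and $s_5\neq0$. Since $X\in\Lambda[[q]]$, the fraction $X$ lies in the completed local ring of $\mathsf B$ at that point, and hence in the local ring. So $\mathrm{Disc}$ does not divide the denominator of $X$.
\end{proof}

\subsection{Derivatives}
Let $\partial$ be a derivation of $\mathsf A$ over $\mathsf B$, and write $\partial\mathsf C=(z+z')\Pi$. We use the shorthand $\Pi=\Pi'\otimes\Pi''$. Only the edges of the graph sum depend on the frame. Cutting the differentiated edge gives
\begin{equation}\label{cut}
\partial\lb\bv_1,\ldots,\bv_n\rb_g=\frac12\lb\bv_1,\ldots,\bv_n,\Pi',\Pi''\rb_{g-1}
+\frac12\sum\lb\bv_J,\Pi'\rb_h\lb\Pi'',\bv_{J^c}\rb_{g-h},
\end{equation}
where the sum runs over stable splittings. If the $\bv_l$ depend on the parameters, the terms with $\partial\bv_l$ must be added.

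By \eqref{dict}, we have $\cD=5Z(\partial_{\sbb}+\sa\partial_{\scc})$ and $\partial_{K_2}=Z(\partial_{\sa}+\scc\partial_{\sd})$. Then \eqref{frame} gives the following table.
\begin{equation}\label{table}
\begin{array}{c|ccc|c}
\partial&\partial f_1&\partial f_2&\partial f_3&\Pi\\\hline
\cD&0&5Zzf_1&0&f_1\otimes f_1\\
\partial_{K_2}&Zzf_0&0&Zzf_2&\frac15(f_0\otimes f_2+f_2\otimes f_0)\\
\partial_{E_1}&0&5Zzf_0&5Zzf_1&f_0\otimes f_1+f_1\otimes f_0\\
\partial_{E_2}&0&0&5Zzf_0&f_0\otimes f_0
\end{array}
\end{equation}
An element of $\mathsf A$ killed by these four derivations lies in $\mathsf B$, as we see by separating the powers of $K_2$ in $\cD$.

\begin{Lemma}\label{unit}
If the $\bv_l$ are members of the frame, then $\lb f_0,\bv_1,\ldots,\bv_n\rb_g=0$, except for
$$\lb f_0,\bv_1,\bv_2\rb_0=P(\bv_1,\bv_2),\qquad\lb f_0\rb_1=\kappa.$$
\end{Lemma}

\begin{proof}
All but the last equality follow from the unit axiom. For each derivation in \eqref{table}, we have $\partial\lb f_0\rb_1=\frac12P(\Pi',\Pi'')=0$. So $\lb f_0\rb_1$ may be evaluated in the geometric frame, where \eqref{GT} and \eqref{deg0} apply.
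\end{proof}

\section{Holomorphic anomaly for the formal quintic}

\subsection{Proof of Theorem \ref{T1}}
By \eqref{GT} and Proposition \ref{geom}, the correlator with $m$ insertions $f_1$ and $n$ insertions $f_2$ is a lift of
$$C_0^{2-2g}\lan\underbrace{\sH,\ldots,\sH}_m,\underbrace{\sH_2,\ldots,\sH_2}_n\ran_g.$$
We take these as the canonical lifts. They lie in $\mathsf A$ by Proposition \ref{poly}, which proves (i) and the case $g=k=1$ of (ii). The remaining cases follow from $\partial/\partial T=C_1^{-1}\DD$. Indeed, $\mathsf A$ is closed under $\DD$ by \eqref{Eode}, and it contains the logarithmic derivatives of $C_0$ and $C_1$. \qed

\subsection{Proof of Theorem \ref{T2}}
Apply \eqref{cut} with $n=0$ to the four rows of \eqref{table}. By Lemma \ref{unit}, a term containing $f_0$ survives only if $f_0$ is alone on a vertex of genus 1. We obtain
\begin{gather*}
\cD\lb\ \rb_g=\frac12\sum_{i=1}^{g-1}\lb f_1\rb_{g-i}\lb f_1\rb_i+\frac12\lb f_1,f_1\rb_{g-1},\qquad
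\partial_{K_2}\lb\ \rb_g=\frac\kappa5\lb f_2\rb_{g-1},\\
\partial_{E_1}\lb\ \rb_g=\kappa\lb f_1\rb_{g-1},\qquad\partial_{E_2}\lb\ \rb_g=\frac{\kappa^2}2\delta_{g,2}.
\end{gather*}
Multiplication by $C_0^{2g-4}$ gives the theorem. \qed

\medskip
The same rules apply in genus 1. Since $\lb f_1,f_1,f_1\rb_0=5Z$ and $\lb zf_0\rb_1=-\frac5{24}$,
\begin{equation}\label{g1}
\cD\lb f_1\rb_1=\tfrac52Z,\qquad\partial_{K_2}\lb f_1\rb_1=\tfrac{19}{24}Z,\qquad
\partial_{E_1}\lb f_1\rb_1=\partial_{E_2}\lb f_1\rb_1=0.
\end{equation}

\subsection{Periods}
Let $\mathrm{Sol}$ be the space of solutions of \eqref{PF4} near a small positive value of $q$. Let $\FF$ be the differential field generated by $\mathrm{Sol}$ over $\CC(q)$. By Beukers and Heckman \cite{BH}, the differential Galois group is $G=\mathrm{Sp}_4(\CC)$. Part (i) of the next lemma is due to Movasati \cite{Mov}.

\begin{Lemma}\label{periods}
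\begin{enumerate}
\item[(i)] The series $C_0,C_1,K_2,A_2,A_4,A_6$ are algebraically independent over $\CC(q)$.
\item[(ii)] Neither $(\DD I_0)^2$ nor $\DD I_0\,\DD^2I_1-\DD^2I_0\,\DD I_1$ is of the form $\DD k$ with $k$ algebraic over $\FF$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The six series generate the same field as $I_0$, the Wronskian $C_0^2C_1$ of $I_0,I_1$, and their derivatives. The subgroup of $G$ fixing that field is the stabilizer of $I_0$ and $I_0\wedge I_1$. It has codimension 6, which proves (i).

For (ii), we may assume $k\in\FF$ after taking a trace. Define $G$-equivariant maps to $\FF$ by
$$\mathsf w(y\cdot y')=\DD y\,\DD y',\qquad\mathsf w(y\wedge y')=\DD y\,\DD^2y'-\DD^2y\,\DD y'.$$
Let $N$ be one of the irreducible representations $\mathrm{Sym}^2\mathrm{Sol}$ or $\bigwedge^2_0\mathrm{Sol}$, the latter of dimension 5. Suppose that $\mathsf w(\Theta)\in\DD\FF$ for one nonzero $\Theta\in N$, and hence for all. The pairs $(\Theta,k)$ with $\DD k=\mathsf w(\Theta)$ form a finite dimensional $G$-stable space. It is an algebraic representation \cite[Chapter 1]{PS} and an extension of $N$ by $\CC$. Since $G$ is reductive, the primitive $k$ can be chosen equivariantly in $\Theta$.

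The monodromy group lies in $G$. So if $\Theta$ is fixed by the monodromy around a singular point, then $\mathsf w(\Theta)\,dq/q$ has a single valued primitive there, and its residue vanishes. We contradict this for each $N$.

Let $y(h)=\sum_{k\le3}y_kh^k\equiv q^h(1+O(q))$ modulo $h^4$ be the Frobenius basis, with $y_0=I_0$ and $y_1=I_1$. The element $\Theta=2y_0y_2-y_1^2$ of $\mathrm{Sym}^2\mathrm{Sol}$ is fixed by the monodromy at $q=0$. Since $\mathsf w(\Theta)=-1+O(q)$, the residue is nonzero.

Next, let $\Omega=y_0\wedge y_3-y_1\wedge y_2$. Lemma \ref{gram}, with vanishing weights, shows that $\Omega$ is $G$-invariant and that $\mathsf w(\Omega)=-Z$. We have $I_0\wedge I_1\in\bigwedge^2_0\mathrm{Sol}$, since $I_0\wedge I_1\wedge\Omega=0$. The solutions holomorphic at $u=0$ form a space of dimension 3, which cannot be isotropic. So its second exterior power contains an element $\Theta+\Omega$ with $\Theta\in\bigwedge^2_0\mathrm{Sol}$. Then $\Theta$ is fixed by the monodromy at $u=0$, and $\mathsf w(\Theta)-Z$ is holomorphic there. The residue is again nonzero.
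\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Suppose that $s_4=0$, so $\kappa=0$. By Theorem \ref{T2} and \eqref{g1}, the lifts of $\cF_g$ and $\partial\cF_1/\partial T$ do not involve $E_1$ or $E_2$. So (FG) holds. By the string and divisor equations,
$$\lan\sH\ran_g=C_1\frac{\partial\cF_g}{\partial T},\qquad\lan\sH,\sH\ran_g=C_1^2\frac{\partial^2\cF_g}{\partial T^2}\qquad(g\ge1).$$
Hence Theorem \ref{T2} gives (HA) as an identity of series. By Lemma \ref{periods}(i), it holds in the polynomial ring.

Suppose next that $s_4\ne0$ and $(s_1,s_2)\ne(0,0)$. Let $\overline\FF$ be the algebraic closure of $\FF$. By Theorem \ref{T2} and \eqref{g1},
$$C_0^{-2}\cF_2\in\tfrac12\kappa^2E_2+\FF E_1+\FF.$$
Assume $\cF_2\in\overline\FF$, so that $E_2\in\overline\FF E_1+\overline\FF$. By the first equation of \eqref{Eode}, $\DD E_2$ lies in the same space. The second equation of \eqref{Eode} is then a quadratic equation for $E_1$ over $\overline\FF$, with leading coefficient $5Z$. Hence $E_1,E_2\in\overline\FF$. But \eqref{Eode} and \eqref{kill} give
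$$\DD(C_0^2C_1E_1)=\frac{s_1}{10}\big(\DD I_0\,\DD^2I_1-\DD^2I_0\,\DD I_1\big).$$
So $s_1=0$ by Lemma \ref{periods}(ii). Then $E_1=0$ and $\DD(C_0^2E_2)=-\frac{s_2}5(\DD I_0)^2$, so also $s_2=0$. This contradiction shows that $\cF_2$ is transcendental over $\FF$.

Suppose finally that $s_4\ne0$ and $s_1=s_2=0$. Then $E_1=E_2=0$, and (FG) holds. By Lemma \ref{periods}(i), the polynomial representing $\cF_4$ is the canonical lift at $E_1=E_2=0$. We show that it depends on $K_2$. Since $\partial_{K_2}f_2=0$ and $P(f_2,f_2)=0$, four applications of \eqref{cut} and Lemma \ref{unit} give
$$\partial_{K_2}^4\lb\ \rb_4=(\kappa/5)^4\,\lb f_2,f_2,f_2,f_2\rb_0.$$
We have $\sum_i\sigma_i^{k+3}/\Delta_i=5Zh_k$, where $h_k$ is the complete symmetric function of the roots. Here $h_2=0$ and $h_4=-s_4Z$. Therefore
\begin{align*}
\cD\lb f_2,f_2,f_2,f_2\rb_0&=20Z\lb zf_1,f_2,f_2,f_2\rb_0+3\lb f_1,f_2,f_2\rb_0^2\\
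&=-100Z^2h_4+75Z^2h_2^2=100s_4Z^3\neq0.
\end{align*}
So the second equation of (HA) fails in genus 4. \qed

\subsection{Proof of Theorem \ref{T4}}
For a list $\bv$ of insertions, let
$$\lb\bv\rb^x=\sum_{h,m}\hbar^{2h-2+m}\frac{x^m}{m!}\lb\bv,\underbrace{\epsilon,\ldots,\epsilon}_m\rb_h,$$
summed over the stable range. By \eqref{GT}, the series $\lb\ \rb^x$, with $\hbar$ replaced by $C_0\hbar$, lifts $\cG$. The element $\epsilon$ does not depend on the parameters. So \eqref{cut} becomes
$$\partial\lb\ \rb^x=\frac{\hbar^2}2\big(\lb\Pi',\Pi''\rb^x+\lb\Pi'\rb^x\lb\Pi''\rb^x\big).$$
By Lemmas \ref{gram} and \ref{unit},
$$\lb f_0,f_k\rb^x=0,\qquad\lb f_0\rb^x=\kappa+\frac{x^2}2P(\epsilon,\epsilon)=\frac{s_4+300x^2}{120s_5}\,.$$
From now on, let $x^2=-s_4/300$. The last three rows of \eqref{table} show that $\cG$ is independent of $K_2$, $E_1$, and $E_2$. Together with \eqref{g1}, this proves (FG), the last assertion of the theorem, and the second equation of (HA).

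Let $\lann\alpha\rann$ be the analogous generating series of formal quintic invariants, with insertions $\alpha$ and $H^{-1}$. The first row of \eqref{table} gives
$$\cD\cG=\frac{\hbar^2C_0^2}2\big(\lann\sH,\sH\rann+\lann\sH\rann^2\big).$$
Insertions of the unit vanish as above, so $\sH$ may be replaced by $C_1H$. The relation $\theta\epsilon=I$ says that $\sH*H^{-1}=C_0$. Hence
$$\lan\sH,H^{-1},H^{-1}\ran_0=C_0\,\eta(1,H^{-1})=0,\qquad\lan\sH,\sH,H^{-1}\ran_0=C_0\,\eta(\sH,1)=0.$$
The first vanishing identifies the $\hbar^0$ term of $\lann H\rann$ with $\partial\cF_1/\partial T$. The second removes the $\hbar^{-1}$ term of $\lann H,H\rann$. By the divisor equation,
$$\lann H\rann=\frac{\partial(\cF_1+\cG)}{\partial T},\qquad\lann H,H\rann=\frac{\partial^2(\cF_1+\cG)}{\partial T^2}\,.$$
Therefore
$$\cD\,e^{\cG}=\frac{\hbar^2C_0^2C_1^2}2\Big(\frac\partial{\partial T}+\frac{\partial\cF_1}{\partial T}\Big)^2e^{\cG}.$$
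This equation is linear in $e^\cG$ and holds for both signs of $x$. So it holds for the average. Taking the logarithm gives the first equation of (HA) for the $\widehat\cF_g$. \qed

\section{Constants of integration}

\subsection{Overview}
The graph sums are symmetric algebraic expressions in the roots of $\cP$. They may therefore be expanded at $q=\infty$ and at $u=0$. We work over the algebraic closure $\KK$ of $\CC(s_1,\ldots,s_5)$, and all estimates hold coefficientwise in $z$. The conclusions are statements about Laurent series over $\Lambda$, so they specialize to all nonzero weights.

We will repeatedly use a direct consequence of the graph sum. If the series $\mathsf R_1(\sigma_i)$ and the edges $\mathsf V_{ij}$ are bounded, then
\begin{equation}\label{bound}
\lb\bv_1,\ldots,\bv_n\rb_g=O\Big(\max_i|\Delta_i|^{(2g-2+n)/2}\prod_l\max_i|\Phi_i(\bv_l)|\Big).
\end{equation}

For every integer $m$, there is an element $\omega_m\in M[[z]]$ of degree $m-1$ with $\Phi_i(\omega_m)=\sJ_m(\sigma_i)$. For $m\ge0$, take $\omega_0=\epsilon$ and $\omega_{m+1}=(\theta+\frac{mz}5)\omega_m$. For $m<0$, the relations \eqref{Jrel} express $p(-\frac{mz}5)\sJ_m$ in terms of $\sJ_{m+1},\ldots,\sJ_{m+5}$, with coefficients in $\CC[s,z,q]$. Since $p(-\frac{mz}5)$ is a unit in $\Lambda[[z]]$, we can define $\omega_m$ by descending induction.

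\subsection{The orbifold point}\label{orb}
The \emph{orbifold frame} is given by $K_2=\frac1{5Z}$ and $A_2=A_4=A_6=E_1=E_2=0$. By \eqref{dict} and \eqref{frame}, the difference $f_k-\omega_{k+1}$ is then $Z$ times a $\CC[s,Z,z]$-combination of $\omega_1,\ldots,\omega_4$.

As $Z\to0$, all the roots have order $Z^{1/5}$, and $\cN(\sigma_i)\to5s_5$. By \eqref{Jm},
$$\Phi_i(\epsilon)=O(1),\qquad\Phi_i(f_k)=O(Z^{(k+1)/5}),\qquad\Delta_i^{1/2}=O(Z^{-1/5}).$$
So the edges are bounded. By \eqref{bound}, the correlator of genus $h$ with $m$ insertions $\epsilon$ is $O(Z^{-(2h-2+m)/5})$. The series $C_0^{2-2g}\widehat\cF_g$ is a polynomial in these correlators of total weight $2g-2$, where the weight is $2h-2+m$. This proves the lower bound of Theorem \ref{T5}(i).

\subsection{The conifold point}
Let $\cO=\KK[[u]]$. Four roots of $\cP$ are units of $\cO$. We call them \emph{finite}. At these roots, $\Delta_i^{\pm1/2}$ and all $\sJ_m$ are regular in $u$. The fifth root is $\sigma_\infty=s_1/u+\ldots$, and $\Delta_\infty^{-1/2}$ has a simple zero. Write
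$$\Phi_\infty=\gamma(z/s_1)\,\Psi,\qquad\xi_j=\frac1{1-jz/s_1},\qquad
\Xi=\Big\{\sum_{j\ge1}c_ju^j\xi_j\ :\ c_j\in\cO\Big\}.$$

\begin{Lemma}\label{Xi}
For $m\le1$, we have $\Psi(\omega_m)\in\Xi$. Every element of $\Xi$ is a $u$-adically convergent $\cO$-combination of these series.
\end{Lemma}

\begin{proof}
Let $\varrho=(1-u)^{1/5}$ and $w=5(\varrho^{-1}-1)=u+O(u^2)$. Substitute $x_j=\varrho ye^{\tau_j}$ and $\varrho y=s_1e^r/w$, with $\sum_j\tau_j=0$. Up to a constant,
$$\mathcal W=-s_1\log w-s_1(e^r-1-r)+\frac{s_1e^r}w\sum_j(e^{\tau_j}-1)+\sum_j\lambda_j\tau_j.$$
Rescale the $\tau_j$ by $(we^{-r}/s_1)^{1/2}$. The function $\mathcal W+s_1\log w$ is then regular in $w^{1/2}$. At $w=0$, it has a nondegenerate critical point, which is the limit of the critical point of $\sigma_\infty$. We may therefore expand in $w$ under the integral sign.

Up to a constant factor, the Gaussian integral over the four $\tau$ variables is
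$$\Big(\frac{we^{-r}}{s_1}\Big)^2\sum_{k\ge0}b_k(\lambda/z)\Big(\frac{zwe^{-r}}{s_1}\Big)^k,$$
where the $b_k$ are symmetric polynomials and $b_0=1$. Now integrate over $r$ using \eqref{stirling}. The normalization is fixed by the leading term of \eqref{Jm}, and we obtain
\begin{equation}\label{norlund}
\Psi(\omega_m)=\sqrt{\frac5{s_1}}\ e^{-U'/z}\varrho^{-m}\sum_{k\ge0}\frac{z^kb_k(\lambda/z)\,w^{k+2-m}}{\prod_{j=1}^{k+2-m}(s_1-jz)}\,,
\end{equation}
where $U'\in u\cO$ is the critical value of $\mathcal W+s_1\log w$, less its value at $u=0$.

The coefficient of $u^l$ in \eqref{norlund} is a rational function of $z$ which vanishes at $z=\infty$. It is regular at $z=0$, since the left side is a power series in $z$. Its other poles are simple and lie at $s_1/j$ with $j\le l$. So $\Psi(\omega_m)\in\Xi$.

Moreover, $\Psi(\omega_m)=O(u^{2-m})$. Modulo $u\Xi$, it is a nonzero multiple of $u^{2-m}\xi_{2-m}$ plus terms $u^j\xi_j$ with $j>2-m$. This triangularity proves the second claim.
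\end{proof}

The operator $\theta=\sigma_\infty+z\DD$ raises the pole order in $u$ by at most 1. Since $\Psi(I)=O(u)$, the series $\Psi(\phi_1)$ and $\Psi(u\phi_2)$ are regular. By \eqref{theta},
$$\theta(u\phi_3)=s_5\epsilon+\tfrac12s_3\phi_1+\big(\tfrac{24}{625}(1-u)z^4-s_4\big)\phi_0,$$
so $(\sigma_\infty+z\DD)\Psi(u\phi_3)$ is regular. Induction on the power of $z$ gives
\begin{equation}\label{phi3}
\Psi(u\phi_3)=O(u).
\end{equation}

Call a frame \emph{regular} if $\sa,\sbb,\scc,u\sd,E_1,E_2$ lie in $\cO$. The elements
\begin{equation}\label{five}
\epsilon,\quad f_0,\quad f_1,\quad uf_2,\quad uf_3
\end{equation}
are then $\cO[z]$-combinations of $\epsilon,\phi_0,\phi_1,u\phi_2,u\phi_3$. So their images under all the $\Phi_i$ are regular, and hence so are the edges. The orbifold frame is regular, and $\Delta_\infty^{1/2}=O(Z)$. As in Section \ref{orb}, the estimate \eqref{bound} gives the upper bound of Theorem \ref{T5}(i). \qed

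\subsection{The conifold frame}
Define $\sa,\sbb,\scc,\sd$ by \eqref{abcd}, with $(\varpi_0,\varpi)$ in place of $(I_0,I_1)$. Let $E_2=0$.

\begin{Lemma}\label{conframe}
There exists $E_1\in s_1\CC[[u]]$ for which $\Psi$ maps the elements \eqref{five} into $\cO\oplus\Xi$. Moreover,
\begin{equation}\label{lead}
\Psi(I)=-\sqrt{5/s_1}\ \varpi/z+O(z^{-2})\qquad\text{as }z\to\infty.
\end{equation}
\end{Lemma}

\begin{proof}
Since $(s_1-jz)\xi_j=s_1$ and $u\sigma_\infty=s_1+O(u)$, both $\theta$ and $z$ map $\Xi$ into $\cO\oplus\Xi$. Hence $\KK[z]((u))\oplus\Xi$ is preserved by $\theta$, $z$, and $\cO$, and it contains all $\Psi(\theta^kI)$. The elements \eqref{five} are $\cO[z]$-combinations of the $\theta^kI$, and their images are regular in $u$. It only remains to make the images bounded at $z=\infty$.

Let $Y=\sqrt{s_1/5}\,w^{-s_1/z}e^{U'/z}\Psi(I)$, on which $\theta$ acts as $z\DD$. The exponential factors are $1+O(1/z)$, so we may calculate with $Y$ in place of $\Psi(I)$. By \eqref{norlund},
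$$Y=-\frac1z\Big(y+\frac{s_1}zy'+O(z^{-2})\Big),\qquad y\in u+u^2\CC[[u]],\quad y'\in-y\log u+\CC[[u]].$$
Since $\Psi(\epsilon)$ is bounded at $z=\infty$, the definition of $\epsilon$ shows that $y$ solves \eqref{PF4}. The $z^2$ coefficient of \eqref{phi3} shows that $u\,\ell y$ vanishes at $u=0$. With $\DD=(u-1)\frac d{du}$, this forces $y=u+\frac7{10}u^2+\ldots$. So $y=\varpi$, which proves \eqref{lead}.

The images of $\epsilon$, $f_0$, and $f_1$ are bounded. The image of $f_2$ is bounded because $\ell_2\varpi=0$, by \eqref{kill}. For $f_3$, we first show that $\ell_3\varpi=0$. Every period $y$ satisfies
$$\DD(u\,\ell y)=\tfrac{24}{625}(1-u)y,\qquad\DD(u\DD^2y)=u\,\ell y+\tfrac25(1-u)\DD y.$$
It follows that
$$u\varpi_0\,\ell_3\varpi=u\big(\varpi_0\,\ell\varpi-\DD\varpi_0\DD^2\varpi+\DD^2\varpi_0\DD\varpi-\varpi\,\ell\varpi_0\big)$$
is constant. It vanishes at $u=0$, so $\ell_3\varpi=0$. Hence $uf_3$, applied to $Y$, is
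$$z\Big(s_1\big(\DD^2\varpi+\tfrac12\sa\DD\varpi-u\,\ell_3y'\big)-5E_1\,\ell_1\varpi\Big)+O(1).$$
The inner bracket contains no logarithm, since $\ell_3\varpi=0$. It is regular, since the frame with $E_1=0$ is regular. Finally, $\ell_1\varpi$ is a unit. So a unique $E_1\in s_1\CC[[u]]$ removes the coefficient of $z$.
\end{proof}

\subsection{Proof of Theorem \ref{T5}(ii)}
We use the frame of Lemma \ref{conframe}. The choice of $E_1$ and $E_2$ does not affect $\widehat\cF_g$, by Theorem \ref{T4}.

We abbreviate $\gamma(z/s_1)$ to $\gamma$ and $\gamma(z'/s_1)$ to $\gamma'$. Let $\{\alpha_1,\ldots,\alpha_n\}_h$ be the graph sum in which all vertices have the label $\infty$, the legs carry $\gamma\alpha_l$, and the edges carry
$$\mathsf V^0=\frac{\gamma\gamma'-1}{z+z'}\,.$$
On regular insertions, its pole order is at most $2h-2+n$. In particular, it is $u$-adically continuous.

Split $\mathsf V_{\infty\infty}$ into $\mathsf V^0$ and the remainder, and contract the edges of type $\mathsf V^0$. Then $\lb\ldots\rb_g$ becomes a sum over stable graphs with regular vertices at the finite roots and vertices $\{\ldots\}_h$ at $\infty$. We claim that each remaining edge is regular and inserts elements of $\Xi$ at the vertices $\infty$.

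For a finite root $i$, the numerator of $\mathsf V_{\infty i}/\gamma$ lies in $\cO\oplus\Xi$ in the variable $z$, by Lemma \ref{conframe}. It vanishes at $z=-z'$. So the claim follows from
$$\frac{\xi_j(z)-\xi_j(-z')}{z+z'}=\frac j{s_1}\,\xi_j(z)\xi_j(-z').$$
The numerator of $(\mathsf V_{\infty\infty}-\mathsf V^0)/\gamma\gamma'$ lies in $\cO\oplus\Xi$ in both variables. After division by $z+z'$, each coefficient in $u$ vanishes at infinity in each variable and has the same simple poles. So it is a combination of the products $\xi_j(z)\xi_k(z')$. The coefficient of such a product is the one in the numerator divided by $s_1/j+s_1/k$, and is therefore divisible by $u^{j+k}$. This proves the claim.

\begin{Lemma}\label{key}
For $n\ge1$ and $\alpha_l\in\Xi$, the series $\{\alpha_1,\ldots,\alpha_n\}_h$ is regular at $u=0$. So is $\lb\omega_{m_1},\ldots,\omega_{m_n}\rb_h$ for $m_l\le1$.
\end{Lemma}

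\begin{proof}
We use induction on $3h-3+n$. By Lemma \ref{Xi} and continuity, we may take $\alpha_l=\Psi(\omega_{m_l})$ with $m_l\le1$. In the expansion of $\lb\omega_{m_1},\ldots,\omega_{m_n}\rb_h$, every graph with an edge is regular by induction. A single finite vertex is regular as well. Hence the two series of the lemma have the same polar part.

By Proposition \ref{poly}, the coefficients of $\lb\omega_{m_1},\ldots,\omega_{m_n}\rb_h$ lie in $\Lambda$ and are homogeneous of degree $\sum_l(m_l-2)<0$. The series $\{\alpha_1,\ldots,\alpha_n\}_h$ involves only the root $\sigma_\infty$. This root has coefficients in $\CC[s_1^{\pm1},s_2,\ldots,s_5]$, and the leading coefficients of $\sigma_\infty$ and $\cN(\sigma_\infty)$ are powers of $s_1$. So by \eqref{Jm}, the coefficients of $\{\alpha_1,\ldots,\alpha_n\}_h$ lie in the same ring.

The polar coefficients therefore lie in
$$\Lambda\cap\CC[s_1^{\pm1},s_2,\ldots,s_5]=\CC[s_1,\ldots,s_5].$$
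They have negative degree, so they vanish.
\end{proof}

By Lemma \ref{key}, all correlators with at least one insertion $\epsilon=\omega_0$ are regular. So are all graphs with an edge in the expansion of $\lb\ \rb_g$. Hence
$$C_0^{2-2g}\widehat\cF_g=\{\ \}_g+O(1).$$
The series $\{\ \}_g$ depends on $u$ only through $\mathsf y=\Psi(I)$, and it is homogeneous of degree $2-2g$ in $\mathsf y$. By the vertex formula and the dilaton equation, its variation is $\{z\,\delta\mathsf y\}_g$.

Write $\mathsf y=\sum_jc_ju^j\xi_j$, and let $\mathsf t=\sum_jc_ju^j/j$. By \eqref{lead}, we have $\mathsf t=\sqrt5\,s_1^{-3/2}\varpi$. Since
$$z(\mathsf y-\mathsf t\xi_1)=\sum_{j\ge2}\frac{s_1}j\,c_ju^j(\xi_j-\xi_1)\in\Xi$$
and $u\DD$ preserves $\Xi$, we have $z\DD(\mathsf y/\mathsf t)\in u^{-2}\Xi$. Lemma \ref{key} then gives
$$\DD\big(\mathsf t^{2g-2}\{\ \}_g\big)=\mathsf t^{2g-1}\{z\DD(\mathsf y/\mathsf t)\}_g=O(u^{2g-3}).$$
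Therefore $\{\ \}_g=N_g\mathsf t^{2-2g}+O(1)$. Since $\mathsf y/\mathsf t=\xi_1+O(u)$, the constant $N_g$ is the value of $\{\ \}_g$ at $\mathsf y=\xi_1$. By Mumford's formula,
$$N_g=(-s_1)^{3-3g}\sum_{k\ge0}\frac1{k!}\int_{\Mb_{g,k}}c(\EE^\vee)\prod_{l=1}^k\frac{-\psi_l^2}{1-\psi_l}\,.$$
Giacchetto, Lewa\'nski, and Norbury \cite[Theorem 1.2]{GLN} identify the sum with the orbifold Euler characteristic of $M_g$, which is $\frac{B_{2g}}{2g(2g-2)}$ by Harer and Zagier \cite{HZ}. Substituting the value of $\mathsf t$ and multiplying by $\varpi_0^{2g-2}$ completes the proof. \qed

\subsection{Genus one invariants}

\begin{Prop}\label{genus1}
For arbitrary weights,\footnote{For $\lambda_i=\zeta^i$, compare \cite[Section 6.4]{LP}. The coefficient of $A_2$ is printed there as $\frac12$. With the normalization \eqref{dict}, it is $\frac52$. The other coefficients agree.}
$$\frac{\partial\cF_1}{\partial T}=\frac Z{C_1}\Big(\frac52A_2+\frac{19}{24}K_2+\frac1{12}-\frac{19}{120Z}\Big).$$
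\end{Prop}

\begin{proof}
By \eqref{g1}, the difference $\lb f_1\rb_1-\frac52ZA_2-\frac{19}{24}ZK_2$ lies in $\mathsf B$. In the orbifold frame, \eqref{bound} shows that $\lb f_1\rb_1$ vanishes at $Z=0$ and has at most a simple pole at $u=0$. So the difference is $cZ-\frac{19}{120}$ for some $c\in\Lambda$. In the geometric frame at $q=0$, we have $K_2=0$ and $A_2=-\frac3{25}$. Then \eqref{deg0} gives $c=\frac1{12}$.
\end{proof}

\end{document}
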